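\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fr}{\mathfrak}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Terng--Thorbergsson conjecture\\ on geodesic orbit manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find fold singularities of the exponential map on every compact geodesic orbit manifold that is not locally symmetric. They occur along an open and dense set of geodesics. It follows that a compact geodesic orbit manifold is pointwise taut if and only if it is locally symmetric. This proves a conjecture of Terng and Thorbergsson (1997) for a class that contains all compact naturally reductive and weakly symmetric spaces, in every rank and with no assumption on the homotopy type. The folds come from Jacobi fields that vanish twice and grow linearly, which we read off from the derivative of the matrix exponential.
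\end{abstract}

\noindent\textbf{Key words.} taut point, conjugate points, fold, geodesic loops, geodesic orbit manifold, symmetric space, hyperbolic polynomial

\smallskip
\noindent\textbf{MSC codes.} 53C22, 53C30, 53C35, 58E10

\section{Introduction}

A point $o$ of a complete Riemannian manifold is \emph{taut} if there is a field of coefficients such that, for every point $p$ not conjugate to $o$, the energy is a perfect Morse function on the space of paths from $o$ to $p$. In other words, there are no more geodesics from $o$ to $p$ than the topology requires. The manifold is \emph{pointwise taut} if all its points are taut. The notion goes back to \cite{GH,TT}; see also \cite{Wie14}.

Symmetric spaces are pointwise taut by the work of Bott and Samelson \cite{BS}. Terng and Thorbergsson \cite{TT} conjectured a converse: \emph{a compact pointwise taut manifold with the homotopy type of a compact symmetric space is symmetric}. The conclusion has to be read up to coverings, since the mapping torus of a generic rotation of $\Sp^2$ is pointwise taut and only locally symmetric. The conjecture contains two classical rigidity problems. For tori it is Hopf's conjecture, proved by Burago and Ivanov \cite{BI}. In rank one it is equivalent to the Blaschke conjecture \cite{TT}, a proof of which appears in the recent preprint \cite{OAI}. Leitschkis \cite{Lei} studied dimensions three and four, and Wiesendorf \cite{Wie14} characterized tautness by the fibers of the exponential map.

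A \emph{geodesic orbit manifold} is a Riemannian manifold on which every geodesic is an orbit of a one-parameter group of isometries \cite{KV,BN}. Examples include the normal homogeneous, naturally reductive and weakly symmetric spaces, as well as the Stiefel manifolds with the metrics considered in \cite{AM}.

To our knowledge, the conjecture has remained open even for normal homogeneous metrics. The published rigidity results in this setting use a hypothesis that goes back to Chavel \cite{Cha} and Ziller \cite{Zil77}: Jacobi fields that vanish twice are restrictions of Killing fields. Symmetry was deduced from it by Gorodski \cite{Gor} for normal homogeneous spaces and by Gonz\'alez-D\'avila \cite{GD} for compact $3$-symmetric spaces; see also \cite{GDN}. That hypothesis implies tautness \cite{BS}, and it supplies the isometries on which the proofs rest. Tautness supplies no isometries.

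Our starting point is the computation by which Absil and Mataigne \cite{AM} bound the injectivity radius of the Stiefel manifold. They differentiate the matrix exponential and obtain a Jacobi field that vanishes at a root of $\sin t+c\,t\cos t$. They then complement this conjugate point with geodesic loops. The feature that we retain is the factor $t$: their Jacobi field vanishes twice, yet it is unbounded. We show that on a compact geodesic orbit manifold such a field forces the exponential map to have folds, which tautness forbids. If no such field exists, then either the holonomy is not transitive or all geodesics are loops. Both alternatives lead to symmetric spaces.

The outcome is Theorem~\ref{thm:main}: \emph{a compact geodesic orbit manifold is pointwise taut if and only if it is locally symmetric}. This settles the conjecture for geodesic orbit metrics. We do not settle it for other metrics.

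Sections~\ref{sec:taut} and~\ref{sec:go} collect what we need on taut points and on geodesic orbit manifolds, including a formula for the linear growth of Jacobi fields. Three lemmas (section~\ref{sec:lemmas}) prepare the study of conjugate points (section~\ref{sec:conj}). The case that this study leaves open is handled with geodesic loops (section~\ref{sec:loops}), and section~\ref{sec:main} assembles the proof.

\section{Taut points of a complete Riemannian manifold}\label{sec:taut}

Let $M$ be a connected complete Riemannian manifold of dimension $n$, let $o\in M$, and write $\Exp=\Exp_o$ and $\gamma_v(t)=\Exp(tv)$. For $w\in T_oM$, let $Y_v(t)w$ be the Jacobi field along $\gamma_v$ with initial value $0$ and initial derivative $w$. A vector $v$ is \emph{conjugate} if $N_v:=\ker \mathrm{D}\Exp(v)$ is nonzero, and $\dim N_v$ is its \emph{multiplicity}. For $t>0$ we have $N_{tv}=\ker Y_v(t)$.

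In a parallel orthonormal frame, $Y=Y_v$ is a square matrix with $Y(t)=tI+O(t^3)$. Wronskians are constant, so every Jacobi field $Z$ along $\gamma_v$ satisfies
\begin{equation}\label{eq:wronsk}
Y^\top Y'=Y'^\top Y,\qquad Y^\top Z'-Y'^\top Z=-Z(0).
\end{equation}
The first identity implies that $Y'(t_0)$ maps $\ker Y(t_0)$ isomorphically onto $(\im Y(t_0))^\perp$. Hence, if $K$ is the orthogonal projector onto $\ker Y(t_0)$, then
\begin{equation}\label{eq:factor}
Y(t)=\widetilde Y(t)\bigl((t-t_0)K+I-K\bigr),
\end{equation}
where $\widetilde Y$ is smooth and invertible near $t_0$.

A conjugate vector is \emph{regular} if it has a neighborhood that contains at most one conjugate vector on each ray from the origin.

\begin{theorem}[Warner \cite{War}]\label{thm:warner}
The regular conjugate vectors form a smooth hypersurface $\Sigma\subset T_oM$, transverse to the rays, on which the multiplicity is locally constant. If $v\in\Sigma$ has multiplicity at least two, then $N_v\subset T_v\Sigma$.
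\end{theorem}

We call $v\in\Sigma$ a \emph{fold} if $N_v\not\subset T_v\Sigma$. The folds form an open subset of $\Sigma$. Near a fold, $\Exp$ reads $(x_1,\dots,x_n)\mapsto(x_1,\dots,x_{n-1},x_n^2)$ in suitable coordinates \cite{War}.

\begin{proposition}\label{prp:basic}
\textup{(a)} If $o$ is taut, then $\Exp$ has no fold.

\textup{(b)} For a dense set of unit vectors $u$, all conjugate vectors $tu$ with $t>0$ are regular.
\end{proposition}

\begin{proof}
(a) If $o$ is taut, then the energy on the paths from $o$ to $p$ is a Morse--Bott function for \emph{every} $p$ \cite[Theorem~2.8]{TT}. A fold would give an isolated critical point of nullity one.

(b) Let $t_j(u)\in(0,\infty]$ be the $j$th conjugate time, counted with multiplicity. It depends continuously on $u$. On the open set $\{t_j<\infty\}$, the multiplicity of $t_j(u)u$ is upper semicontinuous, hence locally constant on an open dense subset. On that subset $t_j(u)u$ is regular. The boundary of $\{t_j<\infty\}$ is nowhere dense, and Baire's theorem concludes.
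\end{proof}

\section{Background on geodesic orbit manifolds}\label{sec:go}

From here to the end of section~\ref{sec:loops}, $M=G/H$ is a compact geodesic orbit manifold of dimension $n\ge2$. Here $G$ is the identity component of the isometry group and $H$ is the stabilizer of $o$.

\subsection{The momentum of a geodesic}

Fix an $\Ad$-invariant inner product $(\cdot,\cdot)$ on $\fr g$. Let $\fr m=\fr h^\perp$, and let $P:\fr g\to\fr m$ be the orthogonal projector. An element $X\in\fr g$ induces a Killing field $X^*$, and we identify $T_oM$ with $\fr m$ through $X^*(o)=PX$. The Riemannian metric at $o$ is $\ip vw=(\Lambda v,w)$, where $\Lambda$ is a positive definite operator on $\fr m$. We write $\|v\|^2=\ip vv$. All forms are extended bilinearly to complex vectors.

The vector $\Lambda v$ is the \emph{momentum} of $\gamma_v$, in the sense that
\begin{equation}\label{eq:noether}
\ip{\gamma_v'(t)}{X^*}=(\Lambda v,X)\qquad\text{for all $t\in\R$ and $X\in\fr g$}.
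\end{equation}
Let $\fr c(v)$ be the centralizer of $\Lambda v$ in $\fr g$. By the geodesic lemma \cite{KV}, $\gamma_v(t)=e^{tX}o$ if and only if $PX=v$ and $X\in\fr c(v)$. Put
\[
\fr k(v)=\fr c(v)\cap\fr h,\qquad \fr s(v)=\fr c(v)\cap\fr k(v)^\perp .
\]
The orthogonal projection of $\fr m$ to $\fr c(v)$ has image $\fr s(v)$, because the orthogonal complement of this image in $\fr c(v)$ is $\fr c(v)\cap\fr m^\perp$. Moreover, $P$ is injective on $\fr s(v)$. So there is a unique $X(v)\in\fr s(v)$ with $PX(v)=v$, and
\[
\gamma_v(t)=e^{tX(v)}o .
\]
We call $v$ \emph{generic} if $\dim\fr c(v)$ and $\dim\fr k(v)$ are both minimal. The generic vectors form a Zariski open cone. On this cone, $X(v)$ is the least-norm solution of a linear system of constant rank, so it is a rational function of $v$ without poles.

\subsection{A normal form for the energy}

Fix a generic $v_0\ne0$ and put $\mu_0=\Lambda v_0$. Write $\fr c,\fr k,\fr s$ for the above spaces at $v_0$, and $\fr z$ for the center of $\fr c$. The map $(B,y)\mapsto\Ad(e^B)y$ from $\fr c^\perp\times\fr c$ to $\fr g$ has an invertible differential at $(0,\mu_0)$. Hence every $\mu\in\fr g_\C$ close to $\mu_0$ can be written uniquely as
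\begin{equation}\label{eq:slice}
\mu=\Ad(e^B)y,\qquad\text{with $B\in\fr c_\C^\perp$ small and $y\in\fr c_\C$ close to $\mu_0$}.
\end{equation}
For $\mu=\Lambda v$ we write $g(v)=e^B$ and $y(v)=y$. These holomorphic maps are real for real $v$, and homogeneous of degrees $0$ and $1$. We extend them by homogeneity to a small connected open cone $U\subset\fr m$ of generic vectors around $v_0$.

The next statement is a local relative of Knop's description of the invariant collective Hamiltonians on a cotangent bundle \cite{Knop}. We prove it directly.

\begin{proposition}\label{prp:normal}
We have $\fr s\subset\fr z$. If $U$ is small enough, then $y$ is a submersion from $U$ to $\fr s$, and there is a symmetric operator $S$ on $\fr s$ such that, for all $v\in U$,
\begin{equation}\label{eq:normal}
\|v\|^2=(Sy(v),y(v)),\qquad X(v)=\Ad(g(v))\,Sy(v).
\end{equation}
Moreover, $\Ad(g(v))$ maps $\fr c,\fr k,\fr s$ onto $\fr c(v),\fr k(v),\fr s(v)$, and
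\begin{equation}\label{eq:dy}
(a,\mathrm{d}y_v(w))=\ip{P\Ad(g(v))a}{w}\qquad\text{for all $a\in\fr c$ and $w\in\fr m$}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the energy is a function of $y$.} Let $v$ be real and close to $v_0$, and abbreviate $g=g(v)$ and $y=y(v)$. The operator $\ad y$ is invertible on $\fr c^\perp$, so the centralizer of $y$ is contained in $\fr c$. It equals $\fr c$ by minimality of $\dim\fr c$. Thus $y\in\fr z$ and $\fr c(v)=\Ad(g)\fr c$.

Differentiating $\Lambda v=\Ad(g)y$ gives $\Lambda w=\Ad(g)(\mathrm{d}y_v(w)+[B,y])$ for some $B\in\fr g$, and $[B,y]\in\fr c^\perp$. So $\Ad(g)\,\mathrm{d}y_v(w)$ is the projection of $\Lambda w$ to $\fr c(v)$. This proves \eqref{eq:dy} and
\begin{equation}\label{eq:image}
\im \mathrm{d}y_v=\Ad(g)^{-1}\fr s(v).
\end{equation}
In particular $\fr s\subset\fr z$, and $\mathrm{d}y$ has constant rank $\dim\fr s$. If $\mathrm{d}y_v(w)=0$, then $\ip vw=(X(v),\Lambda w)=0$. So the map $v\mapsto(y(v),\|v\|^2)$ also has rank $\dim\fr s$.

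Both rank conditions persist for complex $v$ near $v_0$, by analytic continuation of the minors. Therefore $y$ is locally a submersion onto a complex submanifold $\mathcal S\subset\fr c_\C$ of dimension $\dim\fr s$, and $\|v\|^2=h(y(v))$ for a holomorphic function $h$ on $\mathcal S$.

\emph{Step 2: a linear section.} Let $\fr n\subset\fr g_\C$ be the sum of the eigenspaces of $\ad\mu_0$ for the eigenvalues $\mathrm{i}\alpha$ with $\alpha>0$. It is a subalgebra contained in $\fr c_\C^\perp$ and normalized by $\fr c$, and its annihilator is $\fr c_\C\oplus\fr n$. Let $\xi\in\fr h_\C\cap(\fr c_\C\oplus\fr n)$, with eigencomponents $\xi_\alpha$, $\alpha\geq0$. Since $\mu_0\perp\fr h$,
\[
0=(\mu_0,[\xi,\bar\xi])=([\mu_0,\xi],\bar\xi)=\mathrm{i}\sum_\alpha \alpha\,(\xi_\alpha,\bar\xi_\alpha).
\]
Hence $\xi\in\fr k_\C$. So the annihilator of $\fr m_\C+\fr n$ is $\fr k_\C$, and consequently $\fr s_\C\subset\fr m_\C+\fr n$. Choose a linear map $\nu:\fr s_\C\to\fr n$ such that $a+\nu(a)\in\fr m_\C$ for all $a$. Since $\mu_0\in\fr s\cap\fr m$, we can take $\nu(\mu_0)=0$.

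For $a\in\fr s_\C$ close to $\mu_0$, the map $B\mapsto\Ad(e^B)a-a$ sends $\fr n$ to $\fr n$ and has an invertible differential at $0$. So $a+\nu(a)=\Ad(e^B)a$ for a small $B\in\fr n$. By uniqueness in \eqref{eq:slice},
\[
y\bigl(\Lambda^{-1}(a+\nu(a))\bigr)=a.
\]
Thus $\mathcal S$ contains a neighborhood of $\mu_0$ in $\fr s_\C$, and coincides with it near $\mu_0$ for dimension reasons. Furthermore, $h(a)=\|\Lambda^{-1}(a+\nu(a))\|^2$ is a quadratic form. It is real on an open subset of $\fr s$, so $h(a)=(Sa,a)$ with $S$ real and symmetric.

\emph{Step 3.} Now \eqref{eq:image} gives $\fr s(v)=\Ad(g)\fr s$, hence also $\fr k(v)=\Ad(g)\fr k$. Differentiating $\|v\|^2=(Sy,y)$ and using \eqref{eq:dy} gives $v=P\Ad(g)Sy$. So $X(v)=\Ad(g)Sy$.
\end{proof}

\subsection{The drift of a Jacobi field}

For $v\in U$, define the \emph{drift operator} $D_v$ on $\fr m$ by
\[
D_vw=P\Ad(g(v))\,S\,\mathrm{d}y_v(w).
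\]
By \eqref{eq:dy},
\begin{equation}\label{eq:Dsym}
\ip{D_vw}{w'}=(S\,\mathrm{d}y_v(w),\mathrm{d}y_v(w')).
\end{equation}
So $D_v$ is symmetric for the Riemannian metric, and it has as many positive and negative eigenvalues as $S$. It is homogeneous of degree $0$ in $v$. The following computation is that of \cite[section~4]{AM}, carried out on a general geodesic orbit manifold. For Jacobi fields on naturally reductive spaces, see also \cite{Zil77}.

\begin{proposition}\label{prp:jacobi}
Let $v\in U$, $w\in\fr m$ and $X=X(v)$. There is $B\in\fr g$ such that
\begin{equation}\label{eq:jacobi}
Y_v(t)w=(e^{tX})_*\Bigl(t\,D_vw+P\bigl(e^{-t\ad X}B-B\bigr)\Bigr).
\end{equation}
In particular, this Jacobi field is bounded if and only if $D_vw=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:normal}, the derivative of $X(\cdot)$ at $v$ along $w$ is
\[
\dot X=\Ad(g(v))S\,\mathrm{d}y_v(w)+[B,X]
\]
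for some $B\in\fr g$. The first term commutes with $X$, because $\fr s(v)$ is abelian. Insert $\dot X$ in the formula
\[
\frac{\mathrm{d}}{\mathrm{d}\epsilon}\Big|_{\epsilon=0}e^{t(X+\epsilon\dot X)}=e^{tX}\int_0^te^{-s\ad X}\dot X\,\mathrm{d}s
\]
and apply the result to $o$. The last claim holds because $e^{tX}$ is an isometry and $e^{-t\ad X}$ is orthogonal.
\end{proof}

For the canonical metric on the Stiefel manifold, the Jacobi field of \cite[Lemma~4.1]{AM} has a block proportional to $\sin t+t\cos t$. The term $t\cos t$ comes from its drift.

\section{Preparatory lemmas}\label{sec:lemmas}

The first lemma is a transcendence statement. It will show that certain Jacobi fields have no drift.

\begin{lemma}\label{lmm:trans}
Let $A(\theta)$ be a real skew-symmetric matrix, defined for real $\theta$ near $0$, whose entries are rational functions of $e^{\mathrm{i}\theta}$ without a pole at $\theta=0$. Let $x$ be a vector such that $e^{A(\theta)}x$ does not depend on $\theta$. Then $\partial_\theta|_{\theta=0}\,e^{tA(\theta)}x$ is bounded for $t\in\R$.
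\end{lemma}

\begin{proof}
By Rellich's theorem \cite[Theorem~II.6.1]{Kato}, $A(\theta)=\sum_j\mathrm{i}\lambda_j(\theta)E_j(\theta)$, where the $\lambda_j$ are distinct real analytic functions and the $E_j$ are analytic, mutually orthogonal projectors with sum $I$. The $\lambda_j$ are algebraic functions of $e^{\mathrm{i}\theta}$. So are the entries of
\[
E_j=\prod_{l\ne j}\frac{A-\mathrm{i}\lambda_lI}{\mathrm{i}\lambda_j-\mathrm{i}\lambda_l}.
\]
With $x_1=e^{A(\theta)}x$, we have $e^{\mathrm{i}\lambda_j}E_jx=E_jx_1$.

Suppose that $E_jx$ does not vanish identically. Then $e^{\mathrm{i}\lambda_j}$ is algebraic too, so $\lambda_j$ and $e^{\mathrm{i}\lambda_j}$ extend to meromorphic functions on a common compact Riemann surface. A pole of $\lambda_j$ would be an essential singularity of $e^{\mathrm{i}\lambda_j}$. Hence $\lambda_j$ is constant.

Thus only constant frequencies occur in $e^{tA(\theta)}x=\sum_je^{\mathrm{i}t\lambda_j}E_j(\theta)x$, and the claim follows.
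\end{proof}

The second lemma will replace the explicit solution of the equation $\sin t+c\,t\cos t=0$.

\begin{lemma}\label{lmm:ode}
Let $\beta:(0,\infty)\to[0,\infty)$ be bounded and continuous, and assume that $\{\beta\le\epsilon\}$ has infinite measure for every $\epsilon>0$. Let $c\geq0$, and let $\delta$ be a nonnegative, nondecreasing $C^1$ function on $(0,\infty)$ such that
\[
\delta(t)+ct\le\beta(t)\bigl(1+\sqrt{\delta'(t)}\bigr)\qquad\text{for all $t>0$}.
\]
Then $\delta\equiv0$ and $c=0$.
\end{lemma}

\begin{proof}
If $\delta\not\equiv0$, there are $\epsilon>0$ and $t_1$ such that $\delta\ge2\epsilon$ on $[t_1,\infty)$. At the points of this interval where $\beta\le\epsilon$, we get $\sqrt{\delta'}\ge\delta/\epsilon-1\ge\delta/(2\epsilon)$, that is, $(-1/\delta)'\ge1/(4\epsilon^2)$. This cannot hold on a set of infinite measure, since $-1/\delta$ is nondecreasing and negative. So $\delta\equiv0$. Then $ct\le\beta(t)$ forces $c=0$.
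\end{proof}

The third lemma bounds the drift from above. Let $\fr t\supset\fr z$ be a maximal abelian subalgebra of $\fr g$, and let
\[
\Gamma=\{(v,b)\in\fr m_\C\times\fr t_\C\mid f(\Lambda v)=f(b)\text{ for all $\Ad$-invariant polynomials }f\}.
\]
By Chevalley's theorem, the projection $\Gamma\to\fr m_\C$ is finite, and the fiber over a real $v$ is the real set $\Ad(G)\Lambda v\cap\fr t$. The graph of $y$ lies in $\Gamma$. In particular,
\begin{equation}\label{eq:integral}
\text{for every $a\in\fr t$, the function $v\mapsto(a,y(v))$ is integral over $\C[\fr m_\C]$.}
\end{equation}

\begin{lemma}\label{lmm:hyp}
If $S$ is positive semidefinite, then for every $v\in U$ the eigenvalues of $D_v$ lie in $[0,1]$.
\end{lemma}

\begin{proof}
Fix $a\in\fr s$, and put $\varphi(v)=(Sa,y(v))$ and $L=(Sa,a)^{1/2}$. We first show that $\|\operatorname{grad}\varphi\|\le L$ on $U$.

Let $\Gamma_0\subset\Gamma$ be the Zariski closure of the graph of $y$ over $U$. It is an irreducible cone of dimension $n$. By Proposition~\ref{prp:normal}, all its points $(v,b)$ satisfy $b\in\fr s_\C$ and $(Sb,b)=\|v\|^2$. Since $\Gamma_0$ is finite over $\fr m_\C$, its image under $(v,b)\mapsto(v,(Sa,b))$ is closed. This image is the zero set of an irreducible homogeneous polynomial $F(v,\tau)$, monic in $\tau$.

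Let $v\in\fr m$ be any real vector. Every root of $F(v,\cdot)$ has the form $\tau=(Sa,b)$, where $b\in\fr s$ is real and $(Sb,b)=\|v\|^2$. So the roots $\tau_1(v)\le\dots\le\tau_d(v)$ are real. By the Cauchy--Schwarz inequality for $S$, they satisfy $|\tau_j(v)|\le L\|v\|$.

Thus $F$ is a real polynomial that is hyperbolic in the direction $(0,1)$. G\aa rding's monotonicity theorem \cite{Gar}, \cite[Theorem~2.15]{HL} states that the ordered eigenvalues of a hyperbolic polynomial increase in the directions of its hyperbolicity cone. Applied to the directions $(w,\tau)$ with $\tau>\tau_d(w)$, it gives
\[
\tau_j(v+w)\le\tau_j(v)+\tau_d(w)\le\tau_j(v)+L\|w\| .
\]
So every $\tau_j$ is $L$-Lipschitz.

At each point of $U$, $\varphi$ equals one of the $\tau_j$. Given $v\in U$ and $w\in\fr m$, there are thus an index $j$ and a sequence $\epsilon\to0^+$ along which $\varphi(v+\epsilon w)=\tau_j(v+\epsilon w)$. By continuity $\varphi(v)=\tau_j(v)$. Hence $\mathrm{d}\varphi_v(w)\le L\|w\|$, as claimed.

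Now fix $v$ and $w$, and take $a=\mathrm{d}y_v(w)$. Then $\operatorname{grad}\varphi(v)=D_vw$ by \eqref{eq:dy}, and $L^2=\ip{D_vw}{w}$ by \eqref{eq:Dsym}. Hence $D_v^2\le D_v$.
\end{proof}

\section{Conjugate points}\label{sec:conj}

We first show that, away from folds, a Jacobi field that vanishes twice has no drift. The geometric input is that the fibers of $\Exp$ give rise to round spheres, as do the curvature surfaces of a Dupin hypersurface (see \cite{Wie26} for that analogy).

\begin{proposition}\label{prp:leaf}
Let $v\in U\cap\Sigma$, and assume that there is no fold in a neighborhood of $v$. Then $N_v\subset\ker D_v$.
\end{proposition}

\begin{proof}
Let $k=\dim N_v$ and $p=\Exp(v)$. Near $v$, the kernels of $\mathrm{D}\Exp$ are tangent to $\Sigma$, so $\Exp|_\Sigma$ has constant rank $n-1-k$. After shrinking $\Sigma$, it is a submersion with connected fibers onto a submanifold $C\subset M$ of codimension $k+1$. Let $\mathcal F$ be the fiber through $v$, so that $T_v\mathcal F=N_v$.

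For $v'\in\Sigma$, put $u(v')=\gamma_{v'}'(1)$. The Gauss lemma reads
\[
\ip{u(v')}{\mathrm{D}\Exp(v')w}=\ip{v'}{w}.
\]
It shows that $\frac12\|v'\|^2$ is constant on the fibers, so it descends to a function $E$ on $C$. It also shows that, for $v'\in\mathcal F$, the component of $u(v')$ tangent to $C$ is $\operatorname{grad}E(p)$. Since $\|u(v')\|=\|v\|$, the set $u(\mathcal F)$ lies in a round sphere of the $(k+1)$-dimensional affine space $\operatorname{grad}E(p)+(T_pC)^\perp$.

By \eqref{eq:noether}, $\Lambda v'$ is the image of $u(v')$ under the adjoint of the map $X\mapsto X^*(p)$. This adjoint is an injective linear map that does not depend on $v'\in\mathcal F$. So $u(\mathcal F)$ is $k$-dimensional, hence open in the sphere, and $\mathcal F$ is a linear image of it. Consequently, every nonzero $w\in N_v$ is proportional to the velocity at $\theta=0$ of a curve
\[
v(\theta)=e_0+e_1\cos\theta+e_2\sin\theta,\qquad v(0)=v,\quad e_0,e_1,e_2\in\fr m,
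\]
that lies in $\mathcal F$ for small $\theta$.

By Mostow's theorem \cite{Mos}, $M$ embeds equivariantly in an orthogonal representation $\rho$ of $G$. Let $x$ be the image of $o$, and put $A(\theta)=\mathrm{d}\rho(X(v(\theta)))$. The entries of $A$ are rational in $e^{\mathrm{i}\theta}$. The curve $t\mapsto e^{tA(\theta)}x$ is the image of the geodesic $\gamma_{v(\theta)}$, which is at $p$ when $t=1$. By Lemma~\ref{lmm:trans}, the Jacobi field $Y_v(t)w$ is bounded. So $D_vw=0$ by Proposition~\ref{prp:jacobi}.
\end{proof}

Next we show that a drift eigenvalue below $1$ always produces a Jacobi field that vanishes twice and drifts. The argument is a variant of the Riccati method of E.~Hopf and Green \cite{Gre}. Its use in directions transverse to a family of Jacobi fields is inspired by \cite{Wil,LT}, but here no curvature sign is available.

\begin{proposition}\label{prp:riccati}
Let $v\in U$, and assume that $\ker Y_v(t)\subset\ker D_v$ for all $t>0$. Let $z$ be a unit eigenvector of $D_v$ with eigenvalue $\lambda\le1$, $\lambda\ne0$. Write $z=PZ$ with $Z\in\Ad(g(v))\im S$. Then $\lambda=1$ and $\nabla_vZ^*=0$.
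\end{proposition}

\begin{proof}
Put $X=X(v)$ and $Y=Y_v$. Since $Z$ commutes with $X$, the Jacobi field $Z(t):=Z^*(\gamma_v(t))$ equals $(e^{tX})_*z$, so it has unit length. We work in a parallel frame.

The vector $z$ is orthogonal to $\ker D_v$, hence to every $\ker Y(t)$. By \eqref{eq:factor},
\[
\Phi(t):=Y(t)^{-\top}z
\]
extends smoothly across the conjugate times. It vanishes nowhere on $(0,\infty)$, since $Y^\top\Phi=z$. Put $r=\ip{Z}{\Phi}=\ip{Y^{-1}Z}{z}$. From \eqref{eq:wronsk} we get $(Y^{-1}Z)'=-Y^{-1}Y^{-\top}z$. Hence
\[
r'=-\|\Phi\|^2\le-r^2\qquad\text{on }(0,\infty).
\]
In particular $r$ is strictly decreasing. If it took a negative value, it would blow up in finite time. So $r>0$.

Put $\delta=1/r-t$ and $\Phi^\perp=\Phi-rZ$. Then $\delta'=\|\Phi^\perp\|^2/r^2\ge0$. Since $r\sim1/t$ as $t\to0$, we have $\delta(0^+)=0$, so $\delta\ge0$.

By \eqref{eq:jacobi}, $Y(t)z=\lambda tZ(t)+b(t)$, where $\beta(t):=\|b(t)\|=\|P(e^{-t\ad X}B-B)\|$. The function $\beta$ is bounded and Lipschitz. It takes arbitrarily small values at arbitrarily large times, because $e^{-t\ad X}$ is a one-parameter subgroup of a compact group. So $\beta$ satisfies the hypothesis of Lemma~\ref{lmm:ode}. Pairing $Y(t)z$ with $\Phi$ gives $1=\lambda tr+\ip{\Phi}{b}$. After division by $r$, this becomes
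\[
\delta+(1-\lambda)t=\ip Zb+\frac{\ip{\Phi^\perp}{b}}{r}\le\beta\,\bigl(1+\sqrt{\delta'}\bigr).
\]
Lemma~\ref{lmm:ode} yields $\lambda=1$ and $\delta\equiv0$. Hence $\Phi=Z/t$, that is, $Y(t)^\top Z(t)=tz$. Comparing the terms of order $t^2$ gives $Z'(0)=0$.
\end{proof}

\begin{theorem}\label{thm:holonomy}
If $U$ contains no fold, then the orbit of $v_0$ under the restricted holonomy group of $M$ has codimension at least $\rank S$ in $T_oM$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prp:basic}(b) and~\ref{prp:leaf}, the hypothesis of Proposition~\ref{prp:riccati} holds for a dense set of $v\in U$. For such $v$, the operator $D_v$ has no negative eigenvalue, so $S$ is positive semidefinite. By Lemma~\ref{lmm:hyp}, Proposition~\ref{prp:riccati} then applies to \emph{every} nonzero eigenvalue of $D_v$. By linearity and continuity,
\begin{equation}\label{eq:parallel}
\nabla_v\bigl(\Ad(g(v))a\bigr)^*=0\qquad\text{for all $v\in U$ and $a\in\im S$}.
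\end{equation}

Fix $a\in\im S$. For real $\mu$ near $\mu_0$, put $\psi(\mu)=(a,y)$, with $y$ as in \eqref{eq:slice}. Since $a$ is central in $\fr c$, the function $\psi$ is invariant under $\Ad(g)$ for $g$ near the identity, and its gradient at $\Ad(e^B)y$ is $\Ad(e^B)a$. Define $J:TM\to\fr g$ by $(J(u),X)=\ip u{X^*}$.

Every $u\in TM$ near $v_0$ has the form $u=(g_1)_*v$, with $v\in U$ near $v_0$ and $g_1\in G$ near the identity. Then $J(u)=\Ad(g_1)\Lambda v$, and the gradient of $\psi$ at $J(u)$ is $Z=\Ad(g_1g(v))a$. By \eqref{eq:parallel} and equivariance, $\nabla_uZ^*=0$. If $u$ is parallel transported in a direction $x$, then the derivative of $\psi\circ J$ is
\[
\ip{u}{\nabla_xZ^*}=-\ip{x}{\nabla_uZ^*}=0 .
\]
So, near $v_0$, the function $\psi\circ J$ is annihilated by the horizontal vector fields of $TM$, and hence by their iterated brackets. Since $M$ is real analytic, the vertical parts of these brackets at $v_0$ span the tangent space to the holonomy orbit \cite[Chapter~II, \S10]{KN}.

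By \eqref{eq:dy}, the gradient at $v_0$ of the restriction of $\psi\circ J$ to $T_oM$ is $Pa$. The orbit is therefore orthogonal to $P(\im S)$, which has dimension $\rank S$.
\end{proof}

\section{Geodesic loops}\label{sec:loops}

By \eqref{eq:normal}, $S\ne0$. Theorem~\ref{thm:holonomy} gives no information when $S$ has rank one. We show that in this case all geodesics close up, and we then identify the manifold.

\subsection{Case $\rank S=1$}

\begin{proposition}\label{prp:periodic}
If $\rank S=1$, then the unit speed geodesics of $M$ are periodic, with a common period.
\end{proposition}

\begin{proof}
By \eqref{eq:normal}, there is $z\in\fr s$ such that
\[
(z,y(v))=\|v\|,\qquad X(v)=\|v\|\Ad(g(v))z\qquad\text{for all $v\in U$}.
\]
Let $T$ be the closure of $\exp(\R z)$ in $G$. It is a torus whose Lie algebra lies in $\fr z$. Let $z'$ belong to this Lie algebra.

Let $\rho$ be a faithful orthogonal representation of $G$. The torus $T$ acts by a character on each eigenspace of $\mathrm{d}\rho(z)$, and opposite eigenvalues give inverse characters. By interpolation, there is an odd real polynomial $f$ such that $\mathrm{d}\rho(z')=f(\mathrm{d}\rho(z))$. Hence
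\[
\mathrm{d}\rho\bigl(\Ad(g(v))z'\bigr)=f\bigl(\mathrm{d}\rho(X(v))/\|v\|\bigr).
\]
Since $X(v)$ is rational and $f$ is odd, it follows that
\[
(z',y(v))=(\Ad(g(v))z',\Lambda v)=R(v)\,\|v\|,
\]
where $R$ is a real rational function, homogeneous of degree $0$.

By \eqref{eq:integral}, the rational functions $p_1=R\|v\|^2$ and $p_2=R^2\|v\|^2$ are integral over the polynomial ring. So they are polynomials, homogeneous of degree $2$, and $p_1^2=p_2\|v\|^2$. As $n\ge2$, the form $\|v\|^2$ is irreducible over $\R$, so it divides $p_1$. Thus $R$ is a constant. Then $z'-Rz$ is orthogonal to the open subset $y(U)$ of $\fr s$, whence $z'-Rz\in\fr k$.

We have shown that the Lie algebra of $T$ lies in $\R z+\fr k$. So the identity component $T_0$ of $T\cap H$ has codimension one in $T$, and there is $\ell>0$ with $e^{\ell z}\in T_0\subset\exp\fr k$. For every unit vector $v\in U$, we obtain
\[
e^{\ell X(v)}\in\exp\bigl(\Ad(g(v))\fr k\bigr)=\exp\fr k(v)\subset H .
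\]
This element fixes $o$ and commutes with $e^{tX(v)}$, so $\gamma_v(t+\ell)=\gamma_v(t)$. By analyticity, the same holds for every unit vector of $T_oM$. By homogeneity, it holds at every point.
\end{proof}

\subsection{Homogeneous manifolds all of whose geodesics are loops}

The next result is classical when all geodesics are simple and have the same length \cite[Chapter~7]{Bes}. We have only a common period, so we derive it from two classification theorems.

\begin{proposition}\label{prp:cross}
Let $M$ be a compact simply connected homogeneous Riemannian manifold of dimension $n\ge2$ whose unit speed geodesics have a common period $\ell$. Then $M$ is a symmetric space of rank one.
\end{proposition}

\begin{proof}
\emph{Step 1: the diffeomorphism type.} Let $p\ne o$ be a regular value of $\Exp$, and let $N<\infty$ be the number of geodesics from $o$ to $p$ of length less than $\ell$. Every geodesic from $o$ to $p$ is obtained from one of these by adding periods. Each added period raises the index, because $o$ is conjugate to itself at time $\ell$. So there are at most $N$ geodesics of each index, and the Betti numbers of the based loop space are at most $N$ over every field. By the Serre spectral sequence, the Betti numbers of the free loop space are bounded as well.

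McCleary and Ziller \cite{MZ} proved that a compact simply connected homogeneous space with the latter property is diffeomorphic to a symmetric space of rank one.

\emph{Step 2: the metric.} The homogeneous metrics on these manifolds are listed in \cite{Zil82}. Up to scaling, such a metric is symmetric, or it is a left-invariant metric on $\Sp^3$, or it is obtained from the symmetric metric $g_0$ by changing it only on the fibers of one of the Hopf fibrations
\[
\Sp^{2m+1}\to\C P^m,\qquad \Sp^{15}\to\Sp^8,\qquad \C P^{2m+1}\to\mathbb HP^m,\qquad \Sp^{4m+3}\to\mathbb HP^m\qquad(m\ge1).
\]
In the first three cases the fibers are rescaled. In the last one they receive a left-invariant metric of $\mathrm{Sp}(1)$.

A left-invariant metric on $\Sp^3$ with three distinct moments of inertia is excluded, because Euler's equation then has a hyperbolic equilibrium. The other left-invariant metrics belong to the first Hopf family.

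In each Hopf family, the kinetic energy on $T^*M$ is $\mathcal E=\mathcal E_0+V$. Here $\mathcal E_0$ is the kinetic energy of $g_0$, and $V$ is a quadratic form in the restriction of the covector to the fiber. The function $V$ is constant along the geodesics of $g_0$. In the first three cases this holds because the fibers are totally geodesic. In the last case, $V$ is a function of the momenta of Killing fields of $g_0$. So the flows of $\mathcal E_0$ and $V$ commute.

Let $\xi$ be a unit horizontal covector at $o$. It is fixed by the flow of $V$, so it defines the same geodesic for both metrics. Hence $\ell$ is a multiple of the period of $g_0$. Suppose that $V(\eta)\ne0$ for some vertical covector $\eta$ at $o$. At $\xi+\epsilon\eta$, both $\mathcal E$ and $\mathcal E_0$ equal $\frac12+O(\epsilon^2)$. So their time-$\ell$ maps move $\xi+\epsilon\eta$ by $O(\epsilon^2)$.

On the other hand, the flow of $V$ induces the Hamiltonian flow of $V$ on the cotangent bundle of the fiber. In time $\ell$ it moves the base point by $\epsilon\ell\,\partial V(\eta)+O(\epsilon^2)$, where the fiber derivative $\partial V(\eta)$ is nonzero. This is a contradiction, so $V=0$.
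\end{proof}

\section{Tautness of geodesic orbit manifolds}\label{sec:main}

We now combine the conjugate points of section~\ref{sec:conj} with the loops of section~\ref{sec:loops}.

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected geodesic orbit manifold and let $o\in M$. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $M$ is locally symmetric;
\item[\textup{(ii)}] $M$ is pointwise taut;
\item[\textup{(iii)}] $\Exp_o$ has no fold.
\end{enumerate}
If these conditions fail, then the unit vectors $u$ such that $tu$ is a fold for some $t>0$ form an open and dense subset of the unit sphere of $T_oM$.
\end{theorem}

\begin{proof}
Under (i), the universal cover $\widetilde M$ is a symmetric space, hence pointwise taut \cite{BS}. Each path space of $M$ is a disjoint union of path spaces of $\widetilde M$, so (ii) holds. By Proposition~\ref{prp:basic}(a), (ii) implies (iii). The set in the last statement is open by Theorem~\ref{thm:warner}. It remains to prove the following claim: \emph{if some nonempty open cone in $T_oM$ contains no fold, then $M$ is locally symmetric.}

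\emph{Case 1: $M$ is simply connected and irreducible.} Choose $v_0$ and $U$ inside the given cone. If $\rank S\ge2$, then by Theorem~\ref{thm:holonomy} the holonomy group is not transitive on the unit sphere. An irreducible manifold with this property is locally symmetric, by the Berger--Simons theorem \cite{Sim}. If $\rank S=1$, then $M$ is symmetric by Propositions~\ref{prp:periodic} and~\ref{prp:cross}.

\emph{Case 2: the general case.} Let $\widetilde M=\R^k\times M_1\times\dots\times M_s$ be the de Rham decomposition. The Lie algebra $\fr g$ acts on $\widetilde M$, and its Killing fields split along the factors. So each $M_i$ is a geodesic orbit manifold.

We check that $M_i$ is compact. A linear form $\alpha$ on $\fr g$ that vanishes on $[\fr g,\fr g]+\fr h$ defines a closed $1$-form on $\widetilde M$ by $X^*\mapsto\alpha(X)$. This form is constant on the velocity of every geodesic. Its covariant derivative is thus both skew-symmetric and symmetric, so the form is parallel and vanishes on $TM_i$. It follows that the Killing fields of $[\fr g,\fr g]$ span $TM_i$. So the compact simply connected group with Lie algebra $[\fr g,\fr g]$ acts transitively on $M_i$.

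Suppose that some factor, say $M_1$, is not symmetric. Write $\widetilde M=M_1\times M'$, and let $U_1\times U'$ be a product of nonempty open sets inside the given cone. By Case~1, there is a fold $tv_1$ of $M_1$ with $v_1\in U_1$ and $t>0$. Choose $v'\in U'$ such that $tv'$ is not conjugate in $M'$. Then $t(v_1,v')$ is a fold of $\widetilde M$, hence of $M$, and it lies in the cone. This contradiction proves the claim.
\end{proof}

\begin{corollary}
The Terng--Thorbergsson conjecture holds for geodesic orbit metrics. In particular, a compact simply connected manifold that is normal homogeneous, naturally reductive or weakly symmetric has a taut point if and only if it is a symmetric space.
\end{corollary}

\begin{proof}
These spaces are geodesic orbit manifolds \cite{BN}. By homogeneity, one point is taut if and only if all points are. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

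The proof does not use the Blaschke theorem of \cite{OAI}, nor any classification of geodesic orbit manifolds. Besides the Berger--Simons theorem, the only results related to classification enter through Proposition~\ref{prp:cross}.

The conjecture of Terng and Thorbergsson remains open for general metrics, and even for general left-invariant metrics on compact Lie groups. The round spheres in the proof of Proposition~\ref{prp:leaf} exist on every pointwise taut manifold. What we use beyond them is that the geodesics are matrix exponentials whose generators depend rationally on the initial velocity. A substitute for Lemma~\ref{lmm:trans} that covers geodesics governed by a nontrivial Euler equation would be a natural first step toward all homogeneous metrics.

\end{document}
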